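# Opportunistic Interference Nulling with a Passive Surface: The $2K^2$ Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A passive reconfigurable intelligent surface (RIS) with $N$ unit-modulus elements can sometimes cancel all interference among $K$ transmitter–receiver pairs. Jiang and Yu observed numerically that this becomes possible once $N$ slightly exceeds $2K(K-1)$. We prove that this threshold is asymptotically exact under Rayleigh fading. Our scheme selects a low-leakage phase pattern from a predetermined pool and cascades it with a small zero-forcing correction. For any $\varepsilon>0$ and $N\ge(2+\varepsilon)K^2$, with probability tending to one, it synthesizes exactly every $K\times K$ channel matrix of Frobenius norm at most $c(\varepsilon)N$. It therefore gives $K$ degrees of freedom (DoF) and a per-user power gain of the optimal order $N^2/K$. With direct links of variance $\sigma^2$, the threshold is $(2+o(1))K^2$ when $\sigma\ll K$, is $(2/\sqrt\pi+o(1))\sigma K$ when $\sigma\gg K$, and has order $K^2+\sigma K$ throughout.

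## I. Introduction

Interference alignment gives each user of a $K$-user interference channel half of its interference-free DoF [1]. An RIS can do better, because it changes the channel itself. If its phases make the end-to-end matrix diagonal, all $K$ DoF are available in a single channel use. The question is how many elements this takes.

If the reflection coefficients could be arbitrary complex numbers, the answer would follow from linear algebra. A lossless passive element controls only a phase, so nulling asks a linear subspace to meet a torus. Counting real equations suggests $N\approx2K(K-1)$, but such a count does not produce a solution.

Bafghi et al. [2] showed that passive surfaces approach $K$ DoF as $N\to\infty$. Jiang and Yu [3] proved that finitely many elements suffice for line-of-sight channels. They also found by simulation a sharp transition just above $2K(K-1)$. Wang et al. [4], [5] estimated the required size in cellular and two-way networks with direct links. The description of the answer as the larger of an equation count and a direct-link term appears in [4], whose analysis uses convex geometry. To our knowledge, no earlier work proves that the constant 2 is attained by unit-modulus coefficients on the cascaded channel.

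The two-stage form of our scheme follows opportunistic downlink interference alignment (ODIA), due to Yang, Shin, Jung, Suh and Paulraj [6]. ODIA selects, from a large population, users whose leakage under predetermined beams is small. A second, cascaded precoder then removes the intra-cell interference exactly, as in [7]. The population needed is governed by the probability that one candidate has small leakage.

Our phase patterns are analogous to these users, with two differences. First, all patterns see the same channel, so the candidates are dependent. We show that the dependence is harmless when $N\ge(2+\varepsilon)K^2$. Second, the zero-forcing stage must also have unit modulus. We handle this by selecting a pattern that is easy to steer as well as low in leakage.

The paper makes three contributions.

- We prove that $(2+\varepsilon)K^2$ elements synthesize a whole ball of channel matrices, with radius of the optimal order.
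- Without direct links, we place the nulling threshold between $2K(K-1)$ and $2K^2+O(K^2/\ln K)$.
- With direct links, we find the order of the threshold for every link strength, and its leading constant for weak and for strong links.

Several proof devices are borrowed: comparison with a planted model [8], amplification of a second-moment bound by concentration [9], a net argument for $\ell_1$ embeddings [10], and Graves' iteration [11].

Sections II and III give the model and the scheme. Section IV proves achievability. Section V treats necessary conditions and direct links, and Section VI concludes.

## II. System and Channel Models

There are $K\ge2$ single-antenna pairs. The matrices $H,G\in\mathbb C^{N\times K}$ describe the links into and out of the RIS. Their entries are i.i.d. $\mathcal{CN}(0,1)$, and their rows are $h_n^T$ and $g_n^T$. The direct-link matrix $D\in\mathbb C^{K\times K}$ is independent of them and has i.i.d. $\mathcal{CN}(0,\sigma^2)$ entries. The case $\sigma=0$ models blocked direct paths. The RIS controller knows all channels.

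Define
$$\mathcal A(u)=G^T\operatorname{diag}(u)H=\sum_{n=1}^Nu_n\,g_nh_n^T,\qquad u\in\mathbb C^N .$$
We write $\mathcal A_G$ when $G$ varies. A *pattern* is a vector in $\mathbb T^N=\{v:|v_n|=1\text{ for all }n\}$. Under the pattern $v$, the received vector is
$$y=(D+\mathcal A(v))x+z,$$
where the noise is $\mathcal{CN}(0,I)$ and each transmitter has power $\mathsf{SNR}$. *Nulling is feasible* if some pattern makes $D+\mathcal A(v)$ diagonal with nonzero diagonal entries.

We write $\|\cdot\|$ for the Euclidean or operator norm, $\langle Y,B\rangle=\operatorname{tr}(Y^{\mathsf H}B)$, and $\circ$ for the entrywise product. "With high probability" means with probability tending to one as $K\to\infty$.

## III. Proposed Opportunistic Nulling

### A. Overall Procedure

Fix $0<\varepsilon\le1$ and set
$$t=(54e^3)^{-(2+\varepsilon)/\varepsilon},\qquad \tau=\Big(\frac{t^2}{4096}\Big)^2,\qquad \delta=\Big(\frac{t^2}{1536}\Big)^2 .$$
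The aim is to solve $\mathcal A(v)=B$ for a given target $B$. The final pattern is the product of a reference pattern and a correction.

**1) Reference pool.** Draw $J=\lceil\tau^{-K^2}\rceil$ patterns independently and uniformly from $\mathbb T^N$, independently of the channels.

**2) Selection metrics.** The *leakage* of a pattern $v$ is $\eta(v)=\|\mathcal A(v)\|_F$. Let
$$\Phi=\Big\{\phi\in\mathbb R^N:\|\phi\|_\infty\le1,\ \sum_n\phi_n=0\Big\}.$$
The *steering margin* of $v$ is
$$\mu(v)=\min_{\|Y\|_F=1}\ \max_{\phi\in\Phi}\ \operatorname{Re}\langle Y,\mathcal A(iv\circ\phi)\rangle .\tag{1}$$
The set $\{\mathcal A(iv\circ\phi):\phi\in\Phi\}$ is compact and convex. By separation, it contains the centered Frobenius ball of radius $\mu(v)$.

**3) Pattern selection.** Choose any pool member satisfying
$$\mathsf C_1:\ \eta(v)\le t^2N/256,\qquad \mathsf C_2:\ \mu(v)\ge tN/2 .$$
This choice does not depend on $B$.

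**4) Zero-forcing correction.** Start from $\phi_0=0$. Given $\phi_k$, let $E_k=B-\mathcal A(v\circ e^{i\phi_k})$. By $\mathsf C_2$ there is $\Delta_k\in\mathbb R^N$ with
$$\mathcal A(iv\circ\Delta_k)=E_k,\qquad \|\Delta_k\|_\infty\le\frac{2\|E_k\|_F}{tN}.\tag{2}$$
Set $\phi_{k+1}=\phi_k+\Delta_k$. The RIS uses the limit of $v\circ e^{i\phi_k}$.

### B. Achievable Sum-Rate and DoF

Suppose the target $B=\beta I-D$ is reached, with $\beta>0$. The network then splits into $K$ interference-free links. Its sum-rate is $K\log_2(1+\beta^2\mathsf{SNR})$, which gives $K$ DoF.

## IV. DoF Achievability

In Lemmas 1–4 we assume
$$N\ge(2+\varepsilon)K^2,\qquad K\ge C_0t^{-16},\tag{3}$$
where $C_0$ is a sufficiently large absolute constant. Put
$$S=H^{\mathsf H}H/N,\qquad U=HS^{-1/2}/\sqrt N,\qquad Q(w)=U^{\mathsf H}\operatorname{diag}(w)U .$$
The columns of $U$ are orthonormal.

**Lemma 1 (Typical channels).**

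(a) With probability at least $1-e^{-N}$,
$$\|\mathcal A(u)\|_F\le8N\|u\|_\infty\quad\text{for all }u\in\mathbb C^N.\tag{4}$$

(b) With probability at least $1-2e^{-N}$, both (4) and $\mu(\mathbf 1)\ge tN$ hold.

(c) With probability at least $1-2e^{-N/100}$, the eigenvalues of $S$ lie in $[1/2,3/2]$, and
$$\|Q(w)\|_F\le34\|w\|_\infty\quad\text{for all }w\in\mathbb C^N\text{ with }\sum_nw_n=0.\tag{5}$$

*Proof.* See Appendix A. ∎

Call $H$ *regular* if it satisfies (c) and the event in (b) has conditional probability at least $3/4$ given $H$. By Markov's inequality, $H$ fails to be regular with probability at most $2e^{-N/100}+8e^{-N}$.

**Lemma 2 (Exact correction).** Suppose that (4), $\mathsf C_1$ and $\mathsf C_2$ hold. For every $B$ with $\|B\|_F\le t^2N/256$, Step 4 converges to a solution of $\mathcal A(v\circ e^{i\phi})=B$.

*Proof.* Let $R(\phi)=\mathcal A\big(v\circ(e^{i\phi}-\mathbf 1-i\phi)\big)$. The derivative of $e^{ix}-1-ix$ has modulus at most $|x|$. Hence, on the cube $\|\phi\|_\infty\le t/32$, (4) gives
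$$\|R(\phi)-R(\phi')\|_F\le\frac{tN}{4}\|\phi-\phi'\|_\infty .$$
By (2), $E_{k+1}=R(\phi_k)-R(\phi_{k+1})$. So $\|E_{k+1}\|_F\le\|E_k\|_F/2$ whenever both iterates lie in the cube.

We have $\|E_0\|_F\le t^2N/128$. By induction,
$$\|\phi_{k+1}\|_\infty\le\sum_{l\le k}\|\Delta_l\|_\infty\le\frac{4\|E_0\|_F}{tN}\le\frac t{32}.$$
Thus the iterates stay in the cube and converge, and $E_k\to0$. ∎

It remains to show that Step 3 finds a pattern. We compare the true law of $G$ with a law that favors a given pattern.

Fix a regular $H$. For $v\in\mathbb T^N$, let $W_v=\operatorname{diag}(v)U$ and $\Pi_v=\overline{W_v}\,W_v^T$. The matrix $\Pi_v$ is an orthogonal projection of rank $K$. Let $P_v$ be the law of
$$G=G_0-(1-\sqrt\tau)\,\Pi_vG_0,\tag{6}$$
where $G_0$ has i.i.d. $\mathcal{CN}(0,1)$ entries. Let $L_v$ be the density of $P_v$ with respect to the true law of $G$. Let $L$ be the average of $L_v$ over the pool.

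**Lemma 3 (Dependence between candidates).** For every regular $H$,
$$\mathbb E_{\rm pool}\mathbb E_G[L^2]\le\tfrac14e^{\delta N/2}.$$

*Proof.* Put $\rho=1-\tau$. Under $P_v$, the columns of $G$ are independent $\mathcal{CN}(0,I-\rho\Pi_v)$. Each column $x$ therefore contributes the factor $\tau^{-K}\exp(-\frac\rho\tau x^{\mathsf H}\Pi_vx)$ to $L_v$.

For two patterns $v,v'$, let $w=\bar v\circ v'$. Let $s_1,\dots,s_K\in[0,1]$ be the singular values of $W_v^{\mathsf H}W_{v'}=Q(w)$. Apart from zeros, the eigenvalues of $\Pi_v+\Pi_{v'}$ are $1\pm s_k$. A Gaussian integral gives
$$\mathbb E_G[L_vL_{v'}]=\Big[\tau^{2K}\det\big(I+\tfrac\rho\tau(\Pi_v+\Pi_{v'})\big)\Big]^{-K}=\prod_{k=1}^K(1-\rho^2s_k^2)^{-K}.\tag{7}$$
For $v=v'$ this is at most $\tau^{-K^2}\le J$. The diagonal terms thus contribute at most 1 to the second moment.

For distinct pool members, $w$ is uniform on $\mathbb T^N$. Put $m=N^{-1}\sum_nw_n$. By (5),
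$$\|Q(w)-mI\|_F=\|Q(w-m\mathbf 1)\|_F\le68 .$$
Mirsky's inequality says that the Euclidean distance between the ordered singular values of two matrices is at most their Frobenius distance. Therefore
$$\sum_k\big|s_k-|m|\big|\le68\sqrt K .$$
The function $f(s)=-\ln(1-\rho^2s^2)$ is $2/\tau$-Lipschitz on $[0,1]$. Hence (7) is at most
$$\exp\big(K^2f(|m|)+136K^{3/2}/\tau\big).$$

Appendix B proves that
$$\Pr\{f(|m|)\ge x\}\le\frac{\pi}{\sqrt\tau}\,e^{-Nx/2},\qquad x\ge0.\tag{8}$$
Integrating this tail bound gives
$$\mathbb E\,e^{K^2f(|m|)}\le1+\frac\pi{\sqrt\tau}\cdot\frac{K^2}{N/2-K^2}\le1+\frac{2\pi}{\varepsilon\sqrt\tau}.\tag{9}$$
The second moment is therefore at most
$$1+\Big(1+\frac{2\pi}{\varepsilon\sqrt\tau}\Big)e^{136K^{3/2}/\tau}.$$
Both $\tau$ and $\delta$ are absolute multiples of $t^4$, and $\varepsilon\ge t$. So (3) makes this quantity at most $\frac14e^{\delta K^2}\le\frac14e^{\delta N/2}$. ∎

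**Lemma 4 (Selection succeeds).** For every regular $H$, the pool contains a pattern satisfying $\mathsf C_1$ and $\mathsf C_2$ with probability at least $1-e^{-\delta N/2}-e^{-\delta N}$.

*Proof.* For a fixed pool, let $\mathcal G$ be the closed set of matrices $G$ for which some pool member satisfies
$$\eta(v)\le8\sqrt\tau N,\qquad\mu(v)\ge3tN/4.\tag{10}$$

*The planted law.* Fix a pool member $v$ and generate $G$ by (6). The matrix $\operatorname{diag}(v)G_0$ has the same law as $G_0$. By regularity, with probability at least $3/4$, the matrix $G_0$ satisfies (4) and has margin at least $tN$ at $v$.

The $K\times K$ matrix $\Gamma=G_0^TW_v$ has i.i.d. $\mathcal{CN}(0,1)$ entries. A real standard Gaussian $K\times K$ matrix has expected norm at most $2\sqrt K$ [12], so $\mathbb E\|\Gamma\|\le2\sqrt{2K}$. Thus $\|\Gamma\|\le12\sqrt K$ with probability at least $3/4$.

Assume that both events occur. Direct substitution gives
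$$\mathcal A_G(v\circ u)=\mathcal A_{G_0}(v\circ u)-(1-\sqrt\tau)\sqrt N\,\Gamma\,Q(u)\,S^{1/2}.$$
For $u=\mathbf 1$ this says $\mathcal A_G(v)=\sqrt\tau\,\mathcal A_{G_0}(v)$, so $\eta(v)\le8\sqrt\tau N$. For $u=i\phi$ with $\phi\in\Phi$, (5) and (3) bound the Frobenius norm of the last term by
$$12\sqrt K\cdot34\sqrt{3N/2}\le500\sqrt{KN}\le tN/4.$$
So (10) holds. We conclude that $P_v(\mathcal G)\ge1/2$ for every pool member, and hence $\mathbb E_G[L\mathbf 1_{\mathcal G}]\ge1/2$.

*The true law.* By Lemma 3 and Markov's inequality, $\mathbb E_G[L^2]\le e^{\delta N}/4$ outside a set of pools of probability $e^{-\delta N/2}$. For the remaining pools, Cauchy–Schwarz gives
$$\Pr\{G\in\mathcal G\}\ge e^{-\delta N}.$$

*Amplification.* Maurey's inequality [13] states that
$$\mathbb E\exp\big(\operatorname{dist}(\xi,\mathcal S)^2/4\big)\le1/\Pr\{\xi\in\mathcal S\}$$
for a real standard Gaussian vector $\xi$ and a Borel set $\mathcal S$. Apply it to the real coordinates of $\sqrt2\,G$. With probability at least $1-e^{-\delta N}$, some $G'\in\mathcal G$ satisfies $\|G-G'\|_F\le2\sqrt{\delta N}$.

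For every $u$ with $\|u\|_\infty\le1$,
$$\|\mathcal A_G(u)-\mathcal A_{G'}(u)\|_F\le\|G-G'\|_F\|H\|\le3\sqrt\delta N=\frac{t^2N}{512}.$$
Passing from $G'$ to $G$ thus changes the leakage and margin of each pattern by at most $t^2N/512$. Since $8\sqrt\tau=t^2/512$, the pattern satisfying (10) for $G'$ satisfies $\mathsf C_1$ and $\mathsf C_2$ for $G$. ∎

These lemmas yield the main result.

**Theorem 1 (Element scaling law).** There is an absolute constant $A$ with the following property. Let $0<\varepsilon\le1$, $c=e^{-A/\varepsilon}$, $K\ge1/c$ and $N\ge(2+\varepsilon)K^2$. With probability at least $1-e^{-cN}$,
$$\{B:\|B\|_F\le cN\}\ \subseteq\ \mathcal A(\mathbb T^N)\ \subseteq\ \{B:\|B\|_F\le8N\}.$$

*Proof.* Assume (3). The probability that $H$ is not regular, that selection fails, or that (4) fails is at most
$$2e^{-N/100}+8e^{-N}+e^{-\delta N/2}+e^{-\delta N}+e^{-N}\le e^{-\delta N/4}.$$
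Otherwise, Lemma 2 gives the first inclusion with radius $t^2N/256$, and (4) gives the second.

Finally, $t\ge e^{-21/\varepsilon}$. A large enough $A$ therefore ensures $1/c\ge C_0t^{-16}$ and $c\le\min\{t^2/256,\delta/4\}$. ∎

**Remark 1 (Power gain).** When $D=0$, the target $B=(cN/\sqrt K)I$ gives every user the power gain $c^2N^2/K$. By the second inclusion, no pattern gives every user more than $64N^2/K$. The optimal order of the gain is thus available as soon as $N\ge(2+\varepsilon)K^2$.

**Remark 2 (Pool size).** Given a regular $H$, the matrix $\mathcal A(v)$ has density at most $(\pi N/2)^{-K^2}$. Hence
$$\Pr\{\eta(v)^2\le sN^2\mid H\}\le(2esN/K^2)^{K^2}.$$
For $N=O(K^2)$, reaching normalized leakage power $s$ therefore takes $\Omega(1/s)^{K^2}$ channel-independent patterns. This is the counterpart of the user scaling law in [6]. Because Step 4 finishes the cancellation, a constant $s$ suffices here, and the pool does not grow with SNR.

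## V. Necessary Conditions and Direct Links

Put $\kappa=\sqrt\pi/2$, the mean modulus of a $\mathcal{CN}(0,1)$ variable. For $\|Y\|_F=1$, define
$$a_n(Y)=\langle Y,g_nh_n^T\rangle=g_n^T\bar Yh_n .$$
Given $h_n$, this variable is $\mathcal{CN}(0,\|\bar Yh_n\|^2)$. Consequently,
$$\mathbb E|a_n(Y)|^2=1,\qquad\mathbb E|a_n(Y)|=\kappa\,\mathbb E\|\bar Yh_n\|\le\kappa.\tag{11}$$

The first part of the next theorem is the usual equation count, made rigorous.

**Theorem 2 (Necessary size).**

(a) If $N<2K(K-1)$, nulling is almost surely infeasible. For $\sigma=0$, this also holds at $N=2K(K-1)$.

(b) Fix $\varepsilon>0$. If $\sigma K\to\infty$ and $N\le(1-\varepsilon)\sigma K/\kappa$, nulling is infeasible with high probability.

*Proof.* (a) Condition on $H$ and $D$. Let $\mathcal L$ be the set of $G'$ for which $D+G'^TH$ is diagonal. Almost surely, $\mathcal L$ is empty or is an affine space of real codimension $2K\min\{N,K-1\}$.

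Every feasible $G$ has the form $\operatorname{diag}(e^{-i\phi})G'$ with $\phi\in\mathbb R^N$ and $G'\in\mathcal L$. If $N<2K(K-1)$, the codimension exceeds $N$. The feasible matrices then lie in the smooth image of a space of real dimension below $2NK$, which has measure zero. If $D=0$, the space $\mathcal L$ is invariant under a common phase. We may then set $\phi_1=0$, which saves one dimension.

(b) Let $D^\circ$ be the off-diagonal part of $D$, and let $Y=-D^\circ/\|D^\circ\|_F$. A nulling pattern satisfies
$$\|D^\circ\|_F=\langle Y,\mathcal A(v)\rangle\le\sum_n|a_n(Y)| .$$
The left side is $(1+o(1))\sigma K$ in probability. Given $D$, the right side has mean at most $(1-\varepsilon)\sigma K$ and variance at most $N=O(\sigma K)$, by (11). Chebyshev's inequality completes the proof. ∎

For strong direct links, we first cancel most of $D$ with one part of the surface.

**Lemma 5 (Coarse cancellation).** Fix $B\ne0$ with $\|B\|_F\le\kappa N_1$. There is a randomized, channel-dependent choice of unit-modulus $v_1,\dots,v_{N_1}$ such that
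$$\mathbb E\Big\|\sum_{n\le N_1}v_ng_nh_n^T-B\Big\|_F\le N_1\sqrt{\frac{2\|B\|}{\|B\|_F}}+K\sqrt{N_1}.$$

*Proof.* Let $Y=B/\|B\|_F$, $u_n=\overline{a_n(Y)}/|a_n(Y)|$, and $\Lambda=\mathbb E[u_ng_nh_n^T]$. Testing $\Lambda$ against matrices of unit Frobenius norm and using (11) gives $\|\Lambda\|_F\le\kappa$.

The variable $\|\bar Yh_n\|^2$ has mean 1 and variance at most $\|Y\|^2$. Since $|\sqrt x-1|\le|x-1|$, we get
$$\langle Y,\Lambda\rangle=\kappa\,\mathbb E\|\bar Yh_n\|\ge\kappa(1-\|Y\|).$$
It follows that $\|\Lambda-\kappa Y\|_F^2\le2\kappa^2\|Y\|$.

Obtain $v_n$ by multiplying $u_n$ by an independent random sign of mean $\lambda=\|B\|_F/(\kappa N_1)\le1$. The sum then has mean $\lambda N_1\Lambda$, whereas $B=\lambda N_1\kappa Y$. Its total variance is at most $N_1K^2$. The triangle inequality gives the claim. ∎

**Theorem 3 (Nulling threshold).** Let $K\to\infty$, allow $\sigma$ to depend on $K$, and fix $0<\varepsilon\le1$. There is an absolute constant $C$ such that each entry below holds with high probability.

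| Direct links | Nulling is feasible if | Nulling is infeasible if |
|---|---|---|
| $\sigma/K\to0$ | $N\ge(2+\varepsilon)K^2$ | $N<2K(K-1)$ |
| $\sigma/K\to\infty$ | $N\ge(1+\varepsilon)\frac2{\sqrt\pi}\sigma K$ | $N\le(1-\varepsilon)\frac2{\sqrt\pi}\sigma K$ |
| any $\sigma$ | $N\ge C(K^2+\sigma K)$ | $N\le\frac12(K^2+\sigma K)$ |

For $\sigma=0$, the condition $N\ge2K^2+2AK^2/\ln K$ already suffices.

*Proof.* Infeasibility follows from Theorem 2. In the last row, use part (a) when $\sigma\le K$ and part (b) when $\sigma>K$.

For feasibility in the first and third rows, note that $\|D\|_F\le2\sigma K$ with high probability. Apply Theorem 1 to $B=\beta I-D$ with $\beta=cN/(2\sqrt K)$. In the first row, $\|D\|_F=o(N)$. In the third, use Theorem 1 with $\varepsilon=1$ and take $C=\max\{3,4e^A\}$. In both cases $\|B\|_F\le cN$.

For the second row, split the surface into
$$N_1=\lfloor N/(1+\varepsilon/2)\rfloor\quad\text{and}\quad N_2=N-N_1\ge\varepsilon N/3$$
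elements. With high probability, $\|D\|_F\le\kappa N_1$. Also $\|D\|/\|D\|_F\to0$ in probability, and $N/K^2\to\infty$. Apply Lemma 5 to $B=-D$, conditionally on $D$. The first part of the surface then leaves a residual $R_1$ with $\|R_1\|_F=o(N)$ in probability.

Since $N_2\ge3K^2$ eventually, Theorem 1 applies to the second part, with radius $e^{-A}N_2$. It covers all targets in that ball simultaneously. In particular, it covers $\beta I-R_1$ with $\beta=e^{-A}N_2/(2\sqrt K)$.

For the last assertion, use Theorem 1 with $\varepsilon=2A/\ln K$. Then $c=K^{-1/2}$ and $cN\to\infty$. ∎

## VI. Conclusion

Opportunistic selection followed by a cascaded zero-forcing correction attains the equation count for a passive RIS to first order. This proves the transition observed in [3] for Rayleigh fading as $K\to\infty$, and it also yields the optimal order of the power gain.

The result is asymptotic, and its constants are too large to explain simulations at small $K$. The pool has exponential size, so we have not given an efficient algorithm. The leading constant of the threshold when $\sigma$ is comparable to $K$ also remains open.

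## Appendix A: Proof of Lemma 1

We use three standard facts [12]:

- The unit sphere of $\mathbb R^d$ has an $r$-net with at most $(1+2/r)^d$ points.
- The maximum of a seminorm on the sphere is at most twice its maximum on a $1/2$-net.
- The norm of a Hermitian matrix is at most twice the largest absolute value of its quadratic form on a $1/4$-net.

**(a)** Fix $\|Y\|_F=1$. The variable $|a_n(Y)|$ is distributed as $|z|\,\|\bar Yh\|$, where $z\sim\mathcal{CN}(0,1)$ and $h\sim\mathcal{CN}(0,I)$ are independent. Moreover, $\|\bar Yh\|^2$ is a convex combination of independent unit-mean exponential variables. By Jensen's inequality,
$$\mathbb Ee^{|a_n(Y)|}\le\mathbb Ee^{|z|^2/2}\;\mathbb Ee^{\|\bar Yh\|^2/2}\le4 .$$
Thus $\Pr\{\sum_n|a_n(Y)|\ge4N\}\le(4e^{-4})^N$.

A $1/2$-net has at most $5^{2K^2}\le5^N$ points, and $20e^{-4}<e^{-1}$. So with probability at least $1-e^{-N}$,
$$\sum_n|a_n(Y)|\le8N\|Y\|_F\quad\text{for all }Y,\tag{12}$$
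where $a_n(Y)=\langle Y,g_nh_n^T\rangle$ for arbitrary $Y$. This is the dual form of (4).

**(b)** Put $b_n(Y)=\operatorname{Re}(i\,a_n(Y))$. By linear programming duality, the inner maximum in (1) at $v=\mathbf 1$ equals
$$p(Y)=\min_{r\in\mathbb R}\sum_n|b_n(Y)-r| .$$
This is a real seminorm. On the event (12), it is bounded by $8N\|Y\|_F$.

Fix $\|Y\|_F=1$. Given $h_n$, the variable $b_n(Y)$ is Gaussian with variance $\|\bar Yh_n\|^2/2$. By Jensen's inequality, its unconditional density is at most
$$\frac1{\sqrt\pi}\,\mathbb E\frac1{\|\bar Yh_n\|}\le\frac1{\sqrt\pi}\,\mathbb E\frac1{|z|}=1 .$$
The minimum defining $p(Y)$ is attained at one of the $N$ independent values $b_n(Y)$. Take a union bound over that index and use the volume of an $\ell_1$ ball in $\mathbb R^{N-1}$:
$$\Pr\{p(Y)\le9tN\}\le N\frac{(18tN)^{N-1}}{(N-1)!}\le Ne^N(18t)^{N-1}.$$

A $t$-net has at most $(3/t)^{2N/(2+\varepsilon)}$ points. The probability that $p\le9tN$ somewhere on it is therefore at most
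$$\frac N{18t}\big(54e\,t^{\varepsilon/(2+\varepsilon)}\big)^N=\frac N{18t}e^{-2N}\le e^{-N},$$
where the last step uses (3). Outside this event, and on (12), every unit $Y$ satisfies $p(Y)\ge9tN-8tN=tN$.

**(c)** For $z\sim\mathcal{CN}(0,1)$ and $|\lambda|\le1/2$,
$$\mathbb Ee^{\lambda(|z|^2-1)}=\frac{e^{-\lambda}}{1-\lambda}\le e^{\lambda^2}.\tag{13}$$
Taking $\lambda=\pm1/8$ gives, for each unit $x\in\mathbb C^K$,
$$\Pr\{|x^{\mathsf H}Sx-1|>1/4\}\le2e^{-N/64}.$$
A $1/4$-net then shows that $\|S-I\|\le1/2$, except with probability $2\cdot81^Ke^{-N/64}\le e^{-N/100}$.

Next put $q_n(Y)=h_n^TY\bar h_n-\operatorname{tr}Y$. For Hermitian $Y$ with $\|Y\|_F=1$, diagonalization and (13) give $\mathbb Ee^{|q_n(Y)|/2}\le2e^{1/4}$. The Hermitian matrices have real dimension $K^2\le N/2$. So $\sum_n|q_n(Y)|\le6N$ throughout a $1/2$-net, except with probability
$$\big(2\sqrt5\,e^{1/4}e^{-3}\big)^N\le e^{-N}.$$
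On this event, $\sum_n|q_n(Y)|\le12N\|Y\|_F$ for all Hermitian $Y$. Splitting a general $Y$ into Hermitian and skew-Hermitian parts gives the bound $12\sqrt2N\|Y\|_F\le17N\|Y\|_F$.

If $\sum_nw_n=0$, then
$$\langle Y,H^{\mathsf H}\operatorname{diag}(w)H\rangle=\sum_nw_nq_n(Y^{\mathsf H}).$$
Hence $\|H^{\mathsf H}\operatorname{diag}(w)H\|_F\le17N\|w\|_\infty$. Together with $\|S^{-1}\|\le2$, this proves (5). ∎

## Appendix B: Proof of (8)

Let $\psi(\lambda)=\ln\mathbb Ee^{\lambda\operatorname{Re}w_1}=\ln I_0(\lambda)$, where $I_0$ is the modified Bessel function. Bessel's equation gives
$$\psi''+(\psi')^2+\psi'/\lambda=1,\qquad\lambda>0 .$$
The function $\psi$ is strictly convex, and $\psi'$ maps $[0,\infty)$ onto $[0,1)$. Since $\psi''>0$, the solution of $\psi'(\lambda)=q$ satisfies $\lambda(q)\ge q/(1-q^2)$.

The Legendre transform of $\psi$ therefore obeys
$$\psi^*(q)=\int_0^q\lambda(r)\,dr\ge-\tfrac12\ln(1-q^2).$$
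By Chernoff's bound,
$$\Pr\{\operatorname{Re}m\ge q\}\le(1-q^2)^{N/2},\qquad0\le q<1 .$$

The argument of $m$ is uniform and independent of $|m|$. With $\gamma=\arccos\rho$, this gives for $0\le q\le1$
$$\frac\gamma\pi\Pr\{|m|\ge q\}\le\Pr\{\operatorname{Re}m\ge\rho q\}\le(1-\rho^2q^2)^{N/2}=e^{-Nf(q)/2}.$$
Finally, $\gamma\ge\sqrt{1-\rho^2}\ge\sqrt\tau$, and $f$ is increasing. This proves (8) for $x\le f(1)$. For larger $x$, the probability is zero. ∎
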